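# On the realization of links at infinity of algebraic plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The knots at infinity of plane curves are described by the semigroup condition, and the polynomials with a given knot diagram form a smooth connected family. We show that for links the situation is as complicated as it can be, even for polynomials with no irregular fiber. Up to a smooth morphism with irreducible fibers, every affine variety defined over $\mathbb Q$ is the space of polynomials with a given fibered link at infinity. Deciding whether a regular splice diagram is realized is therefore at least as hard as solving arbitrary systems of polynomial equations. The proof combines the Reiss relations with approximate roots.

## 1. Introduction

Let $V=P^{-1}(0)$ be a reduced curve in $\mathbb C^2$ and $\mathcal L(V,\infty)$ its link at infinity. A choice of coordinates gives this link a rooted RPI splice diagram $\Omega$. We recall its description by Puiseux series (see **[N1]**, **[NW]**, and **[EN]** for splice diagrams in general).

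Let $\mathbb K$ be the field of Puiseux series in $x^{-1}$, let $\mathbb K_0=\mathbb C((x^{-1}))$, and let $\deg$ denote the leading exponent. Call a polynomial of total degree $n$ *monic* if its coefficient of $y^n$ is $1$. A monic $P$ has $n$ roots $y=\eta\in\mathbb K$, each of degree at most $1$. Their conjugacy classes over $\mathbb K_0$ correspond to the components of the link. The linking number of two components is $\sum\deg(\eta-\eta')$, summed over the two classes.

The diagram depends only on the germs of $V$ along the line at infinity. Thus any finite set of classes of convergent series of degree at most $1$ has a diagram and a link, whether or not it is the set of roots of a polynomial. Disregarding redundant vertices, two such sets have the same rooted diagram if and only if some bijection between them preserves conjugacy classes and all the numbers $\deg(\eta-\eta')$.

Each non-arrowhead vertex $v$ has a virtual component $S_v$, represented by a truncated series whose last coefficient is generic if $v$ is a node. Its linking number with the whole link is denoted $l_v$. At the root $o$ one has $l_o=n$.

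*Definition 1.1.* The diagram $\Omega$ is *good* if $l_v>0$ for every non-arrowhead vertex. We write $M(\Omega)$ for the set of monic polynomials $P$ such that $P^{-1}(0)$ is reduced and has rooted diagram $\Omega$.

The link of a good diagram is fibered **[EN]**. By **[N1]**, **[H]** and **[NT]**, a reduced curve is regular at infinity exactly when all $l_v\ge0$. The link of a smooth curve that is regular at infinity determines its embedded topology **[N1]**. To turn these results into a classification one must know which diagrams occur, and what the spaces $M(\Omega)$ are.

For knots both questions have been answered. The diagrams that occur are those satisfying the semigroup condition of Abhyankar and Moh (**[AM]**, **[SS]**), and the polynomials have an explicit normal form with a smooth connected space of parameters (see **[S]**). For germs of plane curves there is no realization problem, and the equisingular strata are smooth **[W]**. The existence question for several branches at infinity with prescribed jets is posed in **[Mo]** and solved there for one branch. Connectedness is studied for polynomially parametrized curves in **[NN]**. We shall prove

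**Theorem 1.2.** *Let $S\subset\mathbb C^p$ be the zero set of finitely many polynomials with integer coefficients. There is a good RPI splice diagram $\Omega$ with the following properties.*

1. *$M(\Omega)$ is a locally closed subvariety of the space of polynomials of degree at most $l_o$.*
2. *There is a smooth surjective morphism $\pi:M(\Omega)\to S$ with irreducible fibers. It is defined over $\mathbb Q$ and is surjective on $\Bbbk$-points for every subfield $\Bbbk\subset\mathbb C$.*
3. *$\Omega$ is computed from the equations in polynomial time, and $l_o$ is bounded by a polynomial in their length.*

All varieties here are reduced, and $S$ may be empty. The next result removes the dependence on coordinates.

**Theorem 1.3.** *Let $\mathcal L$ be the fibered link with diagram $\Omega$. For a subfield $\Bbbk\subset\mathbb C$ the following are equivalent:*

1. *$S$ has a $\Bbbk$-point.*
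2. *$\mathcal L$ is the link at infinity of a reduced curve defined over $\Bbbk$.*
3. *Some $P\in\Bbbk[x,y]$ has all its fibers reduced and regular at infinity, with link $\mathcal L$.*

*Moreover, every reduced curve with link $\mathcal L$ has an equation in $M(\Omega)$ in suitable polynomial coordinates. These coordinates are unique up to affine transformations.*

These theorems have several consequences.

- Realizability of good diagrams is NP-hard, even when the degree is written in unary. Unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in time polynomial in the degree extends the semigroup condition to links.
- Up to a smooth factor, every singularity of an affine variety over $\mathbb Q$ occurs on some $M(\Omega)$.
- $M(\Omega)$ can have any number of connected components, although the generic fibers of its members all have the same embedded topology. Automorphisms of $\mathbb C^2$ do not identify different components, since the affine group is connected.
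- Some fibered links are realized by complex polynomials but by no real polynomial. Granting the negative solution of Hilbert's tenth problem over $\mathbb Q$ in the preprint **[O]**, realizability over $\mathbb Q$ is undecidable.

The number of components of $\mathcal L$ grows with $S$. We do not settle the realization problem for a bounded number of components.

The model for Theorem 1.2 is the universality theorem of Mnëv **[Mn]**, which Vakil **[V]** extended to many moduli spaces, including families of singular plane curves. There the equations are carried by the singular points and components of a curve. A regular link at infinity is also the link of a smooth generic fiber, so it records no such data. We carry the equations instead by the Reiss relations among the branches of auxiliary curves. The link forces these curves to exist, as coefficients in the expansion of $P$ in powers of an approximate root. The Reiss relations are classical (see **[GH]**, Chapter 5), and approximate roots are due to Abhyankar and Moh **[AM]**.

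## 2. Proof of Theorem 1.2

For $A\in\mathbb K[y]$, let $\|A\|$ be the total degree in $x$ and $y$, and let $A(\varphi)$ be the value at $y=\varphi$. If $G=\prod(y-\varphi_j)$ has distinct roots and $\deg_yA<\deg_yG$, then
$$A=\sum_jA(\varphi_j)L_j,\qquad L_j=\frac{G}{(y-\varphi_j)\,G_y(\varphi_j)}.\tag{2.1}$$
Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, which is zero for $m<0$.

A series $\varphi=ax+b+cx^{-1}+dx^{-2}+\cdots\in\mathbb K_0$ has *slope* $a$, *jet* $(a,b,c,d)$ and *force*
$$w(\varphi)=(c,\ d,\ ad+bc).$$
The *contact* of two such series is $\min(4,\,1-\deg(\varphi-\varphi'))$. It is the number of initial jet coefficients that they share.

**Lemma 2.1.** *Let $\varphi_1,\dots,\varphi_e$ have distinct slopes. There is a polynomial $h$ of degree $e$ with $\deg h(\varphi_i)\le e-4$ for all $i$ if and only if $\sum w(\varphi_i)=0$.*

*In that case the polynomial part $h_0$ of $H=\prod(y-\varphi_i)$ satisfies $\|H-h_0\|\le e-4$. For $0\le\rho\le4$,*
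$$\{A\in\mathcal P_m:\deg A(\varphi_i)\le m-\rho\text{ for all }i\}=h_0\mathcal P_{m-e}+\mathcal P_{m-\rho},$$
*and the dimension of this space depends only on $m,e,\rho$.*

*Proof.* If $h$ exists, write $h=\alpha H+R$ with $\alpha\in\mathbb C$ and $\deg_yR<e$. By (2.1), $\|R\|\le e-4$. Hence $\alpha\ne0$, and comparing negative powers of $x$ gives $\|H-h_0\|\le e-4$. Conversely, this inequality makes $h_0$ a solution.

The inequality says that the coefficients of $x^{-1}y^{e-1}$, $x^{-2}y^{e-1}$ and $x^{-1}y^{e-2}$ in $H$ vanish. The first two are $-\sum c_i$ and $-\sum d_i$. When they vanish, the third is $-\sum(a_id_i+b_ic_i)$.

In the displayed equality the inclusion $\supset$ is clear. Suppose $A$ lies in the left side and $\rho\ge1$. Its homogeneous part of degree $m$ vanishes at all $e$ slopes. Subtracting an element of $h_0\mathcal P_{m-e}$ therefore replaces $(m,\rho)$ by $(m-1,\rho-1)$, and we use induction. The two summands intersect in $h_0\mathcal P_{m-\rho-e}$, which gives the dimension. ∎

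We next express the equations of $S$ as relations among forces.

**Lemma 2.2.** *One can construct in polynomial time a finite set $B$, a function $\kappa:B\times B\to\{0,1,3,4\}$, and subsets $I_1,\dots,I_J$ covering $B$, with the following properties.*

(i) *$\kappa$ is the contact function of some family of distinct jets, and it vanishes on distinct elements of any one $I_j$.*

(ii) *The numbers $e_j=|I_j|$ satisfy $e_j-e_{j-1}\ge48J$, where $e_0=0$.*

(iii) *Let $\mathcal J$ be the variety of families of jets $(\varphi_i)_{i\in B}$ with contacts $\kappa$ and with $\sum_{i\in I_j}w(\varphi_i)=0$ for all $j$. Then $\mathcal J$ is isomorphic over $\mathbb Q$ to an open subset of some $S\times\mathbb C^q$ that projects onto $S$.*

(iv) *The projection $\mathcal J\to S$ is invariant under permutations of $B$ that preserve $\kappa$ and each $I_j$.*

*Proof.* By naming intermediate sums and products, we may assume that the equations of $S$ have degree at most $2$ and coefficients $0,\pm1$. Replace the $r$-th variable by $\xi_{2r-1}+\xi_{2r}$ and put $\xi_0=1$. The equations become
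$$\sum_{\alpha\le\beta} c_{\alpha\beta}\,\xi_\alpha\xi_\beta=0,\qquad 0\le\alpha,\beta\le2p.$$
Let $S'$ be the set of solutions with $\xi_0,\dots,\xi_{2p}$ distinct and nonzero. It is an open subset of $S\times\mathbb C^p$ that projects onto $S$.

Consider nonzero vectors $\mathbf p_\beta$, $\mathbf q_{\alpha\beta}=\mathbf q_{\beta\alpha}$ and $\mathbf v_{\alpha\beta}$ in $\mathbb C^2$. Divide them into classes: all the $\mathbf p_\beta$, all the $\mathbf q_{\alpha\beta}$, and, for each $\alpha$, all the $\mathbf v_{\alpha\beta}$. Require two vectors to be parallel exactly when they are in the same class. Impose the linear relations
$$\mathbf v_{\alpha\beta}-\mathbf p_\beta-\mathbf q_{\alpha\beta}=0,\qquad \sum c_{\alpha\beta}\,\mathbf q_{\alpha\beta}=0,\tag{2.2}$$
with one relation of the second kind for each equation.

Write $\mathbf p_\beta=\xi_\beta\mathbf p_0$ and $\mathbf q_{\alpha\beta}=\zeta_{\alpha\beta}\mathbf q_{00}$. Parallelism gives $\zeta_{\alpha\beta}=\xi_\beta\zeta_{\alpha0}$, and symmetry then gives $\zeta_{\alpha\beta}=\xi_\alpha\xi_\beta$. So these configurations form the variety $S'\times GL_2(\mathbb C)$. We keep the open subset on which every vector has nonzero first coordinate.

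For each vector $\mathbf u$, introduce two *main* indices $\mathbf u^+,\mathbf u^-$ with contact $3$. Indices of different vectors have contact $1$ if the vectors are in the same class, and contact $0$ otherwise. The jets of $\mathbf u^\pm$ share $a,b,c$, so the difference of their forces is $(0,\varepsilon,a\varepsilon)$, where $\varepsilon=d^+-d^-\ne0$. We identify $\mathbf u$ with $(\varepsilon,a\varepsilon)$.

Write a relation (2.2) as a signed sum of $L\ge2$ vectors, allowing repetitions and doubling it if necessary. It becomes
$$\sum_{l=1}^{2L}(-1)^lw(\varphi_{i_l})=0\tag{2.3}$$
for a sequence of main indices $i_l$. Introduce disjoint blocks $U_l$ of new indices, for $l\in\mathbb Z/2L$, each new index having contact $0$ with every other index. Take as subsets $I_j$ the sets $\{i_l\}\cup U_l\cup U_{l+1}$. Do this for every relation, using new blocks each time.

If $W_l$ is the total force of $U_l$, the corresponding conditions are
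$$w(\varphi_{i_l})+W_l+W_{l+1}=0 .$$
They are equivalent to (2.3) together with formulas expressing $W_2,\dots,W_{2L}$ through $W_1$ and the main jets. A block contains two jets with distinct slopes. Prescribing its total force therefore amounts to solving uniquely for $c$ and $d$ of the first jet and $d$ of the second. The remaining coefficients are free, subject to open conditions. This proves (i) and (iii).

There are $J$ blocks in all. Number them $1,\dots,J$ and give the $l$-th block $48J(l+2Jl^2)$ elements. The total size of two different blocks determines $l+l'$ and $l^2+l'^2$, and hence determines the pair. Ordering the $I_j$ by size gives (ii).

The main indices are those that have contact $3$ with some index. Each $I_j$ contains exactly one, and each occurs in some $I_j$. So a permutation as in (iv) fixes all of them, and their jets determine the point of $S$. ∎

Put $D=3|B|^2$. Enlarge $B$ to $\{1,\dots,D\}$ by adding *free* indices that have contact $0$ with all other indices. Set
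$$\delta_i=\sum_{j\ne i}\kappa(i,j)\le3|B|,\qquad \lambda_i=D-1-\delta_i\ge8 .$$
If $G=\prod_{i=1}^D(y-\varphi_i)$ has roots with contacts $\kappa$, then $\deg G_y(\varphi_i)=\lambda_i$.

Let $\mathcal G$ be the set of monic polynomials $g$ of degree $D$ together with a labelling $\varphi_1,\dots,\varphi_D$ of their roots, such that the roots lie in $\mathbb K_0$, have contacts $\kappa$, and the jets indexed by $B$ give a point of $\mathcal J$. Let $\mathcal J'\subset\mathcal J\times\mathbb C^{D-|B|}$ be the open set of points of $\mathcal J$ together with slopes for the free indices, distinct from each other and from the slopes in $B$.

**Lemma 2.3.** *$\mathcal G$ is a bundle of affine spaces over $\mathcal J'$, defined over $\mathbb Q$. The coefficients of the $\varphi_i$ are regular functions on $\mathcal G$.*

*Proof.* Fix a point of $\mathcal J'$. Put $z=1/x$, $u=y/x$, and $\psi_i=a_i+b_iz+c_iz^2+d_iz^3$ for $i\in B$. A monic $g$ with the prescribed slopes corresponds to
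$$g^*=z^Dg=\prod_{i=1}^D(u-a_i)+zE(z,u),$$
where $E$ is an arbitrary polynomial of degree less than $D$. We claim that $g$ has the prescribed jets if and only if
$$g^*(\psi_i)\equiv0\pmod{z^{4+\delta_i}}\qquad(i\in B).\tag{2.4}$$

Necessity follows by factoring $g^*$. For sufficiency, divide $g^*$ by $G^*=\prod_{i\in B}(u-\psi_i)$ and apply (2.1) to the remainder. This gives
$$g^*=QG^*+z^4\sum_{i\in B}\epsilon_i\,\frac{G^*}{u-\psi_i},\qquad\epsilon_i\in\mathbb C[[z]],$$
where $Q(0,u)$ has the free slopes as its roots. Since distinct indices have contact at most $3$,
$$g^*(\psi_i+z^4\tau)=z^{4+\delta_i}\bigl(\alpha\tau+\alpha'+O(z)\bigr),\qquad\alpha\ne0 .$$
Hensel's lemma now gives the root with the required jet. It also gives the roots with free slopes, and shows that all their coefficients depend regularly on the data.

The conditions (2.4) are linear in $E$. The associated homogeneous conditions define the ideal
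$$\mathfrak a=\{E\in\mathbb C[[z]][u]:E(\psi_i)\equiv0\bmod z^{3+\delta_i}\text{ for all }i\in B\}.$$
The image of $\mathbb C[[z]][u]$ in $\mathbb C[[z]]^B$ has colength $\sum_{i<j}\kappa(i,j)$, by the Vandermonde determinant. It contains $\bigoplus z^{\delta_i}\mathbb C[[z]]$, by (2.1). Hence $\mathfrak a$ has colength
$$3|B|+\sum_{i<j}\kappa(i,j)<D .$$
Polynomials of degree less than $D$ therefore span the quotient by $\mathfrak a$, and the system has constant rank. It has a solution in $\mathbb C[[z]][u]$, given by $G^*\prod_{i\notin B}(u-a_i)$. Thus it also has a polynomial solution of degree less than $D$. ∎

We can now define $\Omega$. Put
$$m_0=0,\qquad m_{2j-1}=e_j-24J,\qquad m_{2j}=e_j,$$
so that $m_t-m_{t-1}\ge24J$. Put
$$k_0=0,\qquad k_t=k_{t-1}+(t+1)(m_t-m_{t-1}),\qquad N=k_{2J},\qquad n=ND .$$
Let $r_{ij}=\max_{i'\in I_j}\kappa(i,i')$. Define $\nu_i$ on $[0,N]$ by linear interpolation between the values
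$$\nu_i(0)=0,\qquad\nu_i(k_{2j-1})=m_{2j-1},\qquad\nu_i(k_{2j})=e_j-r_{ij}.$$
For free indices this is one function $\nu$, and in general $\nu-4\le\nu_i\le\nu$.

Let $s_{it}$ be the slope of $\nu_i$ on $[k_{t-1},k_t]$. Then $|(t+1)s_{it}-1|\le4/(24J)$. Since $24J>4(2t+3)$ for $t<2J$, it follows that
$$\tfrac12=s_{i1}>s_{i2}>\dots>s_{i,2J}>0 .$$

Choose Laurent polynomials $\varphi_1,\dots,\varphi_D$ with contacts $\kappa$, with no condition on their forces. Let $\Omega$ be the diagram of the $n$ series
$$\varphi_i+\gamma\,x^{s_{it}-\lambda_i},\qquad 1\le i\le D,\quad1\le t\le2J,\quad\gamma^{k_t-k_{t-1}}=1 .$$
This set is closed under conjugation, because $(k_t-k_{t-1})s_{it}$ is an integer. Part (3) of the theorem is clear from the construction.

Each virtual component is represented by some $\theta=\varphi_i$, or by $\theta=\varphi_i+\tau x^\sigma$ with $\tau$ generic and $\sigma\le1$. The sum of $\deg(\theta-\eta)$ over the $n$ series is at least its value at $\theta=\varphi_i$. That value is
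$$\bigl(\nu_i(N)-N\lambda_i\bigr)+N\lambda_i>0 .$$
Hence $\Omega$ is good.

A monic $P$ lies in $M(\Omega)$ exactly when its roots can be partitioned into sets $C_{it}$ as follows. The set $C_{it}$ has $k_t-k_{t-1}$ elements and is a union of conjugacy classes, each of size the denominator of $s_{it}$. For distinct roots $\eta\in C_{it}$ and $\eta'\in C_{i't'}$,
$$\deg(\eta-\eta')=\begin{cases}1-\kappa(i,i')&\text{if }i\ne i',\\ \max(s_{it},s_{it'})-\lambda_i&\text{if }i=i'.\end{cases}\tag{2.5}$$

To analyze this condition, let $G=\prod_{i=1}^D(y-\varphi_i)$ have roots in $\mathbb K_0$ with contacts $\kappa$. Expand a monic $P$ of degree $n$ as
$$P=\sum_{k=0}^NA_kG^{N-k},\qquad\deg_yA_k<D,\quad A_0=1,$$
and put
$$F_i(T)=\sum_kA_k(\varphi_i)\,T^{N-k}.$$

Say that $P$ is *adapted* to $G$ if, for all $i$ and $t$, it has $k_t-k_{t-1}$ roots of the form $\varphi_i+\gamma x^{s_{it}-\lambda_i}+\cdots$ with distinct nonzero $\gamma$. This implies $P\in M(\Omega)$.

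Say that $F_i$ has *type* $\nu_i$ if, for all $t$, it has $k_t-k_{t-1}$ roots of degree $s_{it}$ with distinct leading coefficients. By Newton's polygon, this means that $\deg A_k(\varphi_i)\le\nu_i(k)$ for all $k$, with equality at the $k_t$, and that the edge polynomials have no repeated nonzero roots.

**Lemma 2.4.** *$P$ is adapted to $G$ if and only if each $F_i$ has type $\nu_i$.*

*Proof.* Fix a rational $s\in(0,1)$. Let $\deg_{i,s}A$ be the leading exponent of $A(\varphi_i+\tau x^{s-\lambda_i})$, and let $\operatorname{in}_{i,s}A\in\mathbb C[\tau]$ be its leading coefficient. Define $\deg_sF$ and $\operatorname{in}_sF$ in the same way from $F(\tau x^s)$. Then
$$\deg_{i,s}G=s,\qquad\operatorname{in}_{i,s}G=\omega_i\tau\ \text{ with }\omega_i\ne0,$$
and
$$\deg_{i,s}L_j=s-1+\kappa(i,j)-\lambda_j\le-5\qquad(j\ne i).$$

By (2.1), $P=\sum_jF_j(G)L_j$ and $\sum_jL_j=1$. With $\mu=\max_j\deg_sF_j$, this gives
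$$\deg_{i,s}\bigl(P-F_i(G)\bigr)\le\mu-5.\tag{2.6}$$
Since $\deg_{i,s}F_i(G)=\deg_sF_i$, we also have $\mu=\max_i\deg_{i,s}P$.

If $P$ is adapted, factoring it shows that $\deg_{i,s}P$ equals
$$\sum_t(k_t-k_{t-1})\max(s,s_{it})=\max_k\bigl(\nu_i(k)+(N-k)s\bigr).$$
If instead each $F_i$ has type $\nu_i$, then $\deg_sF_i$ equals this number. The number varies by at most $4$ with $i$, so in either case it is at least $\mu-4$. Now (2.6) yields
$$(\operatorname{in}_{i,s}P)(\tau)=(\operatorname{in}_sF_i)(\omega_i\tau).$$
The nonzero roots of the left side are the coefficients $\gamma$ of the roots $\varphi_i+\gamma x^{s-\lambda_i}+\cdots$ of $P$. Those of $\operatorname{in}_sF_i$ are the leading coefficients of the roots of $F_i$ of degree $s$. Both are counted with multiplicity, and the lemma follows. ∎

The next lemma shows that the diagram forces the relations defining $\mathcal J$.

**Lemma 2.5.** *$P$ lies in $M(\Omega)$ if and only if*
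$$P=g^N+A_2g^{N-2}+\dots+A_N,$$
*where $g\in\mathcal G$, each $A_k$ is a polynomial of degree at most $\nu(k)$, and each $F_i$ has type $\nu_i$. The coefficients of $g$ and of the $A_k$ are polynomials in those of $P$.*

*Proof.* Since $\nu(k)\le e_J<D$, sufficiency follows from Lemma 2.4.

Conversely, let $P\in M(\Omega)$, with roots partitioned as in (2.5). Let $\varphi_i^0\in\mathbb K_0$ be the mean of one conjugacy class in $C_{i,2J}$. Then
$$\deg(\eta-\varphi_i^0)=s_{it}-\lambda_i\qquad(\eta\in C_{it}).\tag{2.7}$$
For $t=2J$ the inequality $\le$ follows from (2.5). If it were strict, $\eta$ would be closer to its conjugates than (2.5) allows; it has other conjugates because $s_{i,2J}\notin\mathbb Z$. For $t<2J$, (2.7) then follows from (2.5).

Call $\varphi\in\mathbb K_0$ an *$i$-center* if $\deg(\varphi-\varphi_i^0)<1-\lambda_i$. This degree is then at most $-\lambda_i$. As $s_{it}>0$, equation (2.7) remains true with $\varphi$ in place of $\varphi_i^0$. Thus $P$ is adapted to every $G$ whose $i$-th root is an $i$-center for each $i$.

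For such a $G$, Lemma 2.4 gives $\deg A_1(\varphi_i)\le\frac12$, and hence $\deg A_1(\varphi_i)\le0$, for every $i$. By (2.1), $\deg_{i,1/2}A_1\le0$, so
$$\operatorname{in}_{i,1/2}(G+A_1/N)=\omega_i\tau .$$
Therefore $G+A_1/N$ has exactly one root $\varphi$ with $\deg(\varphi-\varphi_i)\le\frac12-\lambda_i$. Being unique, this root lies in $\mathbb K_0$, and it is an $i$-center.

The Tschirnhaus substitution $G\mapsto G+A_1/N$ lowers $\deg_yA_1$. Starting from $\prod(y-\varphi_i^0)$, we therefore reach after finitely many steps a polynomial $G=g$ with $A_1=0$, to which $P$ is still adapted. The condition $A_1=0$ says that $\deg_y(P-g^N)<n-D$. It determines the coefficients of $g$ recursively as polynomials in those of $P$. So $g$, the approximate root of $P$, lies in $\mathbb C[x,y]$, and so do all the $A_k$. Its roots have degree at most $1$, so $g$ is monic of degree $D$.

Since $\|L_j\|=\delta_j$, formula (2.1) gives
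$$\|A_k\|\le\nu(k)+3|B|\le4|B|<D-|B| .$$
If $\|A_k\|>\nu(k)$, the leading form of $A_k$ would vanish at all $D-|B|$ free slopes, which is impossible. Hence $\|A_k\|\le\nu(k)$.

Finally take $k=k_{2j}$. Equality at a free root shows that $A_k$ has degree exactly $e_j$. For $i\in I_j$ we have $\deg A_k(\varphi_i)\le e_j-4$. Lemma 2.1 gives $\sum_{i\in I_j}w(\varphi_i)=0$, so $g\in\mathcal G$. ∎

Let $\widetilde M$ be the set of tuples $(g,A_2,\dots,A_N)$ as in Lemma 2.5, including the labelling of the roots of $g$.

**Lemma 2.6.** *$\widetilde M$ is an open subset of a vector bundle over $\mathcal G$, and it meets every fiber. All of this is defined over $\mathbb Q$.*

*Proof.* Fix $g\in\mathcal G$, and let $h_j$ be the polynomial $h_0$ of Lemma 2.1 for the roots indexed by $I_j$. That lemma gives
$$\deg h_j(\varphi_i)\le e_j-r_{ij},$$
with equality for $i\notin I_j$.

For each $k$ there are $j$ and $\theta\in[0,1]$ such that $\nu_i(k)=\nu(k)-\theta r_{ij}$ for all $i$. Put
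$$m=\lfloor\nu(k)\rfloor,\qquad m-\rho=\lfloor\nu(k)-4\theta\rfloor .$$
The conditions $\|A_k\|\le\nu(k)$ and $\deg A_k(\varphi_i)\le\nu_i(k)$ for $i\in I_j$ say that
$$A_k\in h_j\mathcal P_{m-e_j}+\mathcal P_{m-\rho}.$$
They imply the inequalities at all other $i$, because $\max(m-r_{ij},\,m-\rho)\le\nu_i(k)$. By Lemma 2.1 these spaces form a vector bundle over $\mathcal G$.

The remaining conditions for type $\nu_i$ are open. They are satisfied by
$$A_{k_{2j-1}}=x^{m_{2j-1}},\qquad A_{k_{2j}}=h_j+\tau x^{e_j-4}$$
with $\tau$ general and all other $A_k$ zero, since the edge polynomials are then binomials. ∎

By Lemmas 2.2, 2.3 and 2.6, the composite
$$\widetilde M\to\mathcal G\to\mathcal J'\to\mathcal J\to S$$
is smooth and surjective, with irreducible fibers. It is surjective on $\Bbbk$-points, because at each stage the fiber over a $\Bbbk$-point is a nonempty open subset of an affine space over the infinite field $\Bbbk$.

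It remains to forget the labelling. The map $\varpi:\widetilde M\to M(\Omega)$ is surjective. Its fibers are the orbits of the finite group $\Sigma$ of permutations of the indices that preserve $\kappa$ and the functions $\nu_i$. This group acts freely. It preserves each $I_j$, since $i\in I_j$ exactly when $\nu_i(k_{2j})=e_j-4$. By Lemma 2.2(iv), the map $\widetilde M\to S$ is therefore $\Sigma$-invariant.

We check that $\varpi$ is proper in the ordinary topology. Suppose a sequence in $\widetilde M$ has images converging to $P\in M(\Omega)$. The approximate roots converge to the approximate root $g$ of $P$. We show, passing to subsequences, that the jets of their roots converge to those of $g$.

Assume that the first $r\le3$ coefficients converge, with the same coincidences in the limit, and let $\psi$ be one of the resulting truncations. The next coefficients of the roots beginning with $\psi$ are the zeros of the leading coefficient of $g(\psi+\tau x^{1-r})$. The leading exponent, and the degree of this coefficient in $\tau$, depend only on the coincidences already established. So these zeros converge. Distinct zeros cannot merge, because the number of distinct truncations of length $r+1$ is the same for every member of $M(\Omega)$.

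Thus the sequence converges in the vector bundle of Lemma 2.6. In the limit, the Newton polygon of $F_i$ lies on or below $\nu_i$. Since $P\in M(\Omega)$, these polygons are a permutation of the $\nu_i$. Each one therefore equals $\nu_i$, and the limit lies in $\widetilde M$.

In the same induction, a zero of multiplicity $q$ is a simple zero of the $(q-1)$-st derivative. So, near any point of $\widetilde M$, the jet coefficients are restrictions of holomorphic functions of the coefficients of $P$. Hence $\varpi$ has local holomorphic left inverses.

Properness shows that the constructible set $M(\Omega)$ is locally compact, hence Zariski locally closed. Together with the left inverses, it shows that $\varpi$ is a local analytic isomorphism. Thus $\varpi$ is a finite étale covering with group $\Sigma$, and $\widetilde M\to S$ descends to the required morphism $\pi$. ∎

## 3. Proof of Theorem 1.3

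We first locate the root vertex. Possible positions of the root are analyzed in general in **[N1]** (see also **[NW]**). The case we need has a direct proof, in the spirit of **[R]**.

**Lemma 3.1.** *If $V$ is reduced and $\mathcal L(V,\infty)=\mathcal L$, then $V$ has rooted diagram $\Omega$ in suitable polynomial coordinates $x,y$. The span of $1,x,y$ is determined by $V$.*

*Proof.* The root $o$ of $\Omega$ has valency at least $3$, and all its weights are $1$. It is therefore a node of the minimal splice diagram of $\mathcal L$, and that diagram is an invariant of the link **[EN]**. So $o$ corresponds to a divisor $E$ at infinity in a resolution of $V$. The curve germs transverse to $E$ at general points have the Seifert fibers $S_o$ as their knots at infinity. These knots are trivial, and any two have linking number $1$.

In any coordinates let $b\ge a$ be the pole orders of $x$ and $y$ along $E$, exchanging $x$ and $y$ if necessary. Then $b>0$, and a transverse germ has $b$ conjugate expansions $y=cx^{a/b}+\cdots$. If $a\le0$, two such germs would have linking number at most $0$. Thus $a>0$ in all coordinates, and we may choose coordinates minimizing $a+b$.

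Suppose the leading terms do not vary with the germ. If $a$ divides $b$, subtracting a multiple of $y^{b/a}$ from $x$ lowers $a+b$. Otherwise the knot of the germ is an iterated cable on a nontrivial torus knot, so it is knotted. Both alternatives are impossible.

Hence $c$ varies with the germ. Then $a$ and $b$ are coprime, and two germs have linking number $ab$. So $a=b=1$, and $E$ is the line at infinity. The rooted diagram of $V$ is now the minimal diagram of $\mathcal L$ rooted at $o$, with signs fixed by positivity of the near weights. This is $\Omega$.

Every other node of $\Omega$ is represented by a series $\varphi_i+\tau x^\sigma$ with $\sigma\le0$, so two of its fibers have linking number at most $0$. Therefore $E$ is determined by $V$. So is the span of $1,x,y$, which consists of the polynomials with at most a simple pole along $E$. ∎

A linear change of coordinates and a scalar factor make the equation monic. This proves the last assertion of Theorem 1.3.

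Suppose (1) holds. Theorem 1.2 gives $P\in M(\Omega)\cap\Bbbk[x,y]$. Since $\nu_i(N)>0$ for all $i$, adding a constant to $A_N$ preserves the conditions of Lemma 2.5. So $P-c\in M(\Omega)$ for every $c\in\mathbb C$. Every fiber is thus reduced and has the regular link $\mathcal L$, and it is regular at infinity by **[H]**, **[NT]**. This proves (1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(2) is immediate.

Suppose (2) holds, and let $P\in\Bbbk[x,y]$ be an equation of the curve. Take coordinates $x',y'$ as in Lemma 3.1. An automorphism $\sigma$ of $\mathbb C$ over $\Bbbk$ fixes $P$ and acts on Puiseux coefficients without changing exponents. Thus $P$ also has rooted diagram $\Omega$ in the coordinates $\sigma x',\sigma y'$. By Lemma 3.1 the span of $1,x',y'$ is invariant under every such $\sigma$, so it has a basis over $\Bbbk$.

We may therefore choose $x',y'$ over $\Bbbk$, and make $P$ monic by a linear change and a scalar factor over $\Bbbk$. Then $P$ is a $\Bbbk$-point of $M(\Omega)$, and $\pi(P)$ is a $\Bbbk$-point of $S$. ∎
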